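# Nef line bundles on Calabi–Yau threefolds of Picard number two: a short proof without abundance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazić, Oguiso and Peternell proved that a nef line bundle $L$ with $L^2\not\equiv0$ on a Calabi–Yau threefold with Picard number $2$ and $c_3\neq0$ is semiample. We give a short proof from textbook results. The published proofs find one section of a multiple of $L$ and then invoke abundance for threefolds. We instead apply Riemann–Roch to a tensor power of the tangent or cotangent bundle. This yields a pencil at once, and its base locus can be removed directly.

## 1. Introduction

**Theorem** ([LOP, Theorem 1.3]). *Let $X$ be a smooth complex projective threefold with*
$$K_X\equiv 0,\qquad H^1(X,\mathcal O_X)=0,\qquad \rho(X)=2,\qquad c_3(X)\neq0 .$$
*Then every nef line bundle $L$ on $X$ with $L^2\not\equiv0$ is semiample.*

In [LOP], $X$ is assumed simply connected, which implies $H^1(X,\mathcal O_X)=0$.

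### Previous proofs

Wilson [Wi] introduced the strategy of applying Riemann–Roch to $\Omega^p_X(mL)$. Lazić, Oguiso and Peternell [LOP] gave a complete proof through a long analysis of the nefness of twisted logarithmic cotangent bundles.

The simplest previous proof we know is that of Liu and Svaldi [LS, §3], who replace this analysis by Fujita vanishing. To obtain the Theorem, one combines their argument with [LOP, Proposition 2.2, Lemmas 2.4–2.5 and Proposition 3.4]. Both papers also give criteria in higher Picard number, which we do not treat.

Both proofs establish that some multiple of $L$ has a section. They deduce semiampleness from (log) abundance for threefolds [Ka92, Og, KMM], and so rest on the three-dimensional minimal model program.

A recent preprint [OAI] announces the generalised abundance conjecture. That statement contains the Theorem, as well as klt abundance in every dimension. We do not use it.

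### What is new

The new point is to use tensor powers. Let $E$ be $T_X$ or $\Omega^1_X$. Suppose that $L^3=0$ and that no multiple of $L$ moves in a pencil. We show that, for every $k\ge0$,
$$\chi\big(X,E^{\otimes k}(mL)\big)\le 3^k\qquad\text{for } m\gg0. \tag{1}$$
The contribution of $c_3(X)$ to the left side is $\pm 3^k k\,c_3(X)/6$, which outgrows the right side. Taking $k=0$ and $k=7$ gives a contradiction.

Thus one computation excludes both $\kappa(L)=-\infty$ and $\kappa(L)=0$. The latter is the hard case of the abundance statement used before. A short geometric argument then passes from a pencil to semiampleness.

| Task | [LS], with the lemmas of [LOP] | This paper |
|---|---|---|
| Control $L\cdot c_2(X)$ | Miyaoka's Chern class inequality and Kawamata–Viehweg vanishing | The case $k=0$ of (1) |
| Bound $H^0$ | The pseudoeffectivity theorem of [CP], with determinants for infinitely many twists | Semistability and Cramer's rule for one twist |
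| Show $H^2=0$ | Fujita (or Kawamata–Viehweg) vanishing | Serre vanishing and regularity |
| Deduce semiampleness | Abundance for threefolds | Section 4 |

A reader who grants abundance, as the earlier proofs do, can stop at the end of Section 3. No result of [Wi], [LOP] or [LS] is assumed.

Several ideas are borrowed. Choosing between $T_X$ and $\Omega_X^1$ by the sign of $c_3$ goes back to [Wi]. In Section 3, Step 1 uses the principle of Lazić and Peternell [LP] that having more sections than the rank forces a pencil. Step 2 adapts [LOP, Lemma 2.5], and Step 3 reproves a case of the vanishing theorems in [Kü] and [LS, §3]. In Section 4, applying surface theory to the fibres is the usual approach to positive Iitaka dimension (cf. [Ka85]). The argument with chains of curves is in the spirit of [BCD].

## 2. Preliminaries

We use Hirzebruch–Riemann–Roch, resolution of singularities and Chow varieties. We also use the following basic tools from [La]: Serre vanishing, Castelnuovo–Mumford regularity, Bertini's theorems, Kodaira's lemma and the Nakai–Moishezon criterion. The only other inputs are three standard facts, stated for $X$ as in the Theorem.

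**(A) Basepoint-free theorem** [KM, Theorem 3.3]. *A nef line bundle $L$ on $X$ with $L^3>0$ is semiample.*

**(B) Semistability.** *Let $F$ be a tensor power of $T_X$ or $\Omega^1_X$, and let $N$ be a divisor with $H^0(X,F(N))\ne0$. Then $N\cdot A^2\ge0$ for every ample $A$.*

Indeed, take Yau's Ricci-flat Kähler metric in $c_1(A)$ [Ya]. If $N\cdot A^2<0$, then $F(N)$ has a Hermitian metric of negative definite mean curvature. By Bochner's vanishing theorem [Ko, III.1.9], it has no nonzero section.

**(C) Surfaces of Kodaira dimension zero** [Be, Chapter VIII]. *A minimal smooth projective surface of Kodaira dimension $0$ has numerically trivial canonical class.*

### Null curves and null surfaces

By (A), **we assume from now on that $L^3=0$.** Fix a very ample divisor $H$. Since $H^1(X,\mathcal O_X)=0$, numerical and $\mathbb Q$-linear equivalence of divisors agree. Hence $K_X\sim_{\mathbb Q}0$, and $L,H$ form a basis of $\operatorname{Pic}(X)_{\mathbb Q}$. As $L$ is nef, $L^2\not\equiv0$ and $L^3=0$, we have $L^2\cdot H>0$.

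Curves and surfaces are irreducible, reduced and projective. Call a curve $C\subset X$ *null* if $L\cdot C=0$, and a surface $S\subset X$ *null* if $L^2\cdot S=0$. A *null chain* is a connected finite union of null curves. By nefness, every component of an effective divisor $N$ with $L^2\cdot N=0$ is null.

Writing a null surface $S$ in the basis $L,H$ gives
$$S\sim_{\mathbb Q}cL\ \text{ for some rational } c>0,\qquad\text{and hence}\qquad L\cdot H\cdot S>0. \tag{2}$$
So suitable multiples of any finitely many null surfaces lie in a single linear system $|nL|$. **It therefore suffices to find three null surfaces with no common point.**

**Lemma 1.** *Let $B,Z\subset X$ be Zariski closed subsets. Suppose that uncountably many null curves meet $B$ and are not contained in $Z$. Then there is a null surface $S\not\subset Z$, each point of which lies on a null chain meeting $B$.*

*Proof.* Infinitely many of the given curves have the same $H$-degree. Their closure in the Chow variety is projective and has a component of positive dimension. Choose a curve $T$ in this component through a point representing one of the given curves.

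Every cycle $C_t$, $t\in T$, is connected, meets $B$ and satisfies $L\cdot C_t=0$, because these conditions are closed. Since $L$ is nef, its support is a null chain. For general $t$, the cycle $C_t$ is reduced, irreducible and not contained in $Z$, because these conditions are open.

The union of the $C_t$ is closed of dimension at most $2$. One of its components $S$ contains infinitely many null curves not lying in $Z$. Thus $S$ is a surface and $S\not\subset Z$.

If $L^2\cdot S>0$, Kodaira's lemma gives $nL|_S\sim H|_S+N$ with $n>0$ and $N$ effective. Every null curve in $S$ then has negative intersection with $N$, so is one of its finitely many components. This is impossible, so $S$ is null. ∎

## 3. Two null surfaces

**Proposition 2.** *There are at least two null surfaces.*

*Proof.* Suppose there is at most one. Let $Z$ be this surface, or $Z=\emptyset$ if there is none. Put $E=T_X$ if $c_3(X)>0$, and $E=\Omega_X^1$ if $c_3(X)<0$. Fix $k\ge0$ and let $F=E^{\otimes k}$, a bundle of rank $3^k$.

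**Step 1: $h^0(X,F(mL))\le3^k$ for every $m$.**

We may assume that there is a nonzero section. Choose a maximal set of sections $s_1,\dots,s_r$ that are linearly independent over $\mathbb C(X)$. Then $r\le3^k$, and
$$\sigma=s_1\wedge\dots\wedge s_r$$
is a nonzero section of $(\bigwedge^rF)(rmL)\subset E^{\otimes kr}(rmL)$.

If $\sigma$ vanishes along a surface $S$, then (B) gives
$$(rmL-S)\cdot(nL+H)^2\ge0\qquad\text{for all }n\ge0.$$
Letting $n\to\infty$ gives $L^2\cdot S\le0$. So $S$ is null.

Any section $s$ of $F(mL)$ can be written as $s=\sum g_is_i$ with $g_i\in\mathbb C(X)$. The section
$$g_i\sigma=s_1\wedge\dots\wedge s_{i-1}\wedge s\wedge s_{i+1}\wedge\dots\wedge s_r$$
is regular, so every component of the polar divisor of $g_i$ is null. The same holds for its zero divisor, which is linearly equivalent to the polar divisor. A nonconstant $g_i$ would thus give two distinct null surfaces. Hence all $g_i$ are constant, and $h^0(X,F(mL))=r\le 3^k$.

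**Step 2: $L|_D$ is ample for a very general $D\in|H|$.**

By Lemma 1 with $B=X$, only countably many null curves are not contained in $Z$. A very general $D$ is smooth and contains none of them. If $Z\neq\emptyset$, then $D\cap Z$ is irreducible by Bertini's theorem, and it is not null by (2).

So $D$ contains no null curve. Also $(L|_D)^2=L^2\cdot H>0$. By the Nakai–Moishezon criterion, $L|_D$ is ample.

**Step 3: $H^2(X,F(mL))=0$ for $m\gg0$.**

By Step 2 and Serre vanishing, for $m\gg0$ we have
$$H^i\big(D,F(mL-iH)|_D\big)=0\qquad(i=1,2).$$
Fix such an $m$. Then $F(mL)|_D$ is $0$-regular with respect to $H|_D$, so $H^1(D,F(mL+jH)|_D)=0$ for all $j\ge0$ [La, §1.8]. The restriction sequences for $D$ now give injections
$$H^2(X,F(mL))\hookrightarrow H^2(X,F(mL+H))\hookrightarrow H^2(X,F(mL+2H))\hookrightarrow\cdots.$$
These groups are eventually zero by Serre vanishing on $X$.

**Step 4: Riemann–Roch.**

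Write $c_i=c_i(X)$. We have
$$\operatorname{td}(X)=1+\frac{c_2}{12},\qquad \operatorname{ch}(E)=3-c_2+\frac{|c_3|}{2}[\mathrm{pt}],$$
and therefore
$$\operatorname{ch}(F)=\operatorname{ch}(E)^k=3^k\Big(1-\frac k3c_2+\frac{k|c_3|}{6}[\mathrm{pt}]\Big).$$
Since $\chi\le h^0+h^2$, Steps 1 and 3 give (1). As $L^3=0$, this reads
$$\frac{\chi(X,F(mL))}{3^k}=\frac{k|c_3|}{6}+\frac{1-4k}{12}\,m\,(L\cdot c_2)\ \le\ 1\qquad\text{for }m\gg0.$$
Taking $k=0$ and letting $m\to\infty$ gives $L\cdot c_2\le0$. Taking $k=7$ then gives $7|c_3|/6\le1$. This is impossible, because $c_3$ is a nonzero integer. ∎

## 4. The third null surface

**Proposition 3.** *If $S_1\ne S_2$ are null surfaces, then some null surface is disjoint from $\Gamma=S_1\cap S_2$.*

*Proof.* By (2), after replacing $L$ by a multiple, we may assume that $|L|$ contains a multiple of $S_1$ and a multiple of $S_2$. These span a pencil with base locus $\Gamma$, and $\dim\Gamma\le1$.

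Resolve the pencil by a birational morphism $\pi\colon Y\to X$, with $Y$ smooth and projective, that is an isomorphism over $X\setminus\Gamma$. We obtain a morphism $f\colon Y\to\mathbb P^1$ and relations
$$\pi^*L\sim f^*(\mathrm{pt})+P,\qquad K_Y\sim_{\mathbb Q}R.$$
Here $P$ is effective with support $\pi^{-1}(\Gamma)$, and $R$ is the zero divisor of the Jacobian of $\pi$. The Jacobian is nonzero outside $\pi^{-1}(\Gamma)$. It vanishes along each component of $P$, since these are contracted. So *$P$ and $R$ have the same support*.

Let $B$ be the intersection of two general members of $|H|$. It is a curve disjoint from $\Gamma$, and we also regard it as a curve in $Y$. Since $L\cdot B>0$, the map $f|_B$ is nonconstant. Hence the fibre of $f$ through $b$ is smooth for all but finitely many $b\in B$.

**Step 1: every such $b$ lies on a null curve.**

Let $G$ be the component of the fibre that contains $b$. Put $M=P|_G$, an effective divisor. It is nef, since $M\sim\pi^*L|_G$. The surface $G$ maps birationally onto $\pi(G)$, which is a component of a member of $|L|$ and so is null. By (2),
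$$M^2=L^2\cdot\pi(G)=0,\qquad M\cdot\pi^*H|_G=L\cdot H\cdot\pi(G)>0.$$
Thus $M\ne0$, and $M$ has degree zero on each of its components. By adjunction $K_G\sim_{\mathbb Q}R|_G$, which is effective with the same support as $M$. Therefore
$$\kappa(G)\ge0\qquad\text{and}\qquad M\cdot K_G=0.$$

Suppose that $\kappa(G)=0$, and let $\mu\colon G\to G_0$ be the map to the minimal model. By (C), the effective divisor $\mu_*(R|_G)$ is numerically trivial, hence zero. So $M$ is a nonzero $\mu$-exceptional divisor. This forces $M^2<0$, a contradiction.

Hence $\kappa(G)\ge1$. Some system $|nK_G|$ then has positive dimension, so it has a member through $b$. Let $C$ be a component of this member containing $b$. Since $M$ is nef and $M\cdot K_G=0$, we have $M\cdot C=0$. As $\pi$ is an isomorphism near $b$, the image $\pi(C)$ is a null curve through $b$.

**Step 2: these curves give a null surface disjoint from $\Gamma$.**

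The curve $B$ is not null, so each null curve meets it in a finite set. By Step 1, uncountably many null curves meet $B$. Lemma 1 with $Z=\emptyset$ gives a null surface $S_3$, each point of which lies on a null chain meeting $B$.

By (2), a null curve has intersection number zero with $S_1$ and with $S_2$. If it meets $\Gamma$, it therefore lies in both surfaces, and so in $\Gamma$. By connectedness, a null chain that meets $\Gamma$ lies in $\Gamma$, and so cannot meet $B$. Hence $S_3\cap\Gamma=\emptyset$. ∎

**Proof of the Theorem.** If $L^3>0$, apply (A). If $L^3=0$, Propositions 2 and 3 give null surfaces $S_1,S_2,S_3$ with no common point. By (2), some $|nL|$ with $n>0$ contains a multiple of each of them. This linear system has no base point. ∎
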